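\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\bibpunct[, ]{(}{)}{;}{a}{}{,}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\flow}{\mathrm{flow}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\O}{\mathcal{O}}

\title{A Simple $\O(\sqrt n)$-Approximation for Dial-a-Ride Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-vehicle dial-a-ride problem (mDaRP) asks for non-preemptive routes of
minimum total length along which vehicles of capacity $\lambda$ serve $m$
requests in a metric on $n$ locations. Zhao and Xiao (2026) proved that it has a
polynomial-time $\O(\sqrt{n\log n})$-approximation algorithm.

We give a short proof of their theorem that also removes the logarithm. Our
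algorithm is deterministic, has ratio at most $24\lceil\sqrt n\,\rceil+10$, and
runs in $\O(n^2\log n+m\log m)$ time. It computes standard forests and sorts the
requests three times: by length, by source, and by destination. Beyond minimum
spanning trees, the only result we use without proof is the textbook
$2$-approximation for Steiner forest.
\end{abstract}

\section{Introduction}
An instance of the \emph{multi-vehicle dial-a-ride problem} (mDaRP) consists of a
complete graph $G=(V,E,w)$ on $n$ locations with metric weights $w\ge0$, a
nonempty set $K\subseteq V$ of depots, and a multiset $\R$ of $m\ge1$ requests.
Every depot holds one or more vehicles, each able to carry
$\lambda\in\mathbb N^+$ items at a time. A request $(s,t)\in V\times V$ asks for
one item to be moved from its source $s$ to its destination $t$. Service is
\emph{non-preemptive}: an item that has been loaded stays on board until it is
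delivered. Routes start at the depots and may end anywhere, and their total
weight is to be minimized. The case of one vehicle is the \emph{dial-a-ride
problem} (DaRP).

Both $m$ and $\lambda$ can be much larger than $n$. This paper concerns
approximation ratios that depend on $n$ alone.

\subsection{Related Work}
\textbf{DaRP.}
The algorithm of \citet{CR98}, run with the tree embedding of \citet{FRT04}, has
ratio $\O(\sqrt\lambda\log n)$. \citet{GHNR10} reduced the DaRP to the $k$-forest
problem and obtained $\O(\min\{\sqrt\lambda,\sqrt n\}\log^2n)$. Recent progress on
$k$-forest gives the randomized ratios $n^{0.3+\varepsilon}$ \citep{Chl26} and
$\O(n^{1/4}\log^{12}n)$ \citep{ZX26b}. These are asymptotically better than the
ratio proved here, but they rest on that reduction, on tree embeddings, and on
considerably longer algorithms for trees.

\textbf{mDaRP.}
\citet{LFDG23} obtained the ratio $\O(\sqrt\lambda\log m)$. The work closest to
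ours is that of \citet{ZX26a}. They give a faster algorithm with that ratio and a
second algorithm with ratio $\O(1+\sqrt{m/\lambda})$, and from the two they derive
their main result, a polynomial-time $\O(\sqrt{n\log n})$-approximation (their
Theorem~4). The derivation splits the requests into three classes by
multiplicity. The middle class is rounded, rescaled, and passed to the first
algorithm, whose analysis uses the Erd\H{o}s--Szekeres theorem and a structure
theorem of \citet{GHNR10}. The rescaling is then undone by a reduction between
weighted and unweighted instances, which calls the line algorithm of
\citet{KRW00}.

\subsection{Our results}
We prove that the mDaRP has a deterministic $\O(\sqrt n)$-approximation algorithm
(Theorem~\ref{thm:main}), which implies the main theorem of \citet{ZX26a}. The
proof has two steps.

\begin{enumerate}
\item Any $n\lambda$ requests whose endpoints lie in one tree can be served at a
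cost of $\O(\sqrt n)$ times the weight of the tree, plus twice their share of the
flow lower bound (Lemma~\ref{lem:tree}). The two-level partition that does this is
taken from the second algorithm of \citet{ZX26a}, and we prove it afresh in a
shorter form. It resembles the strip method of \citet{Few55}, and its use of the
flow bound goes back to \citet{HR85}.

\item If the requests are sorted by length and cut into groups of $n\lambda$, then
each group after the first is connected by a forest that weighs no more than the
flow bound of the previous group (Lemma~\ref{lem:groups}). This observation is the
new ingredient, and it replaces the whole derivation described above. The idea of
charging a sorted group to its predecessor comes from linear grouping in bin
packing \citep{FL81}.
\end{enumerate}

The same proof gives the ratio $\O(1+\sqrt{m/\lambda})$. The ratio
$\O(\sqrt\lambda\log m)$ is neither used nor reproved.

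\section{Preliminaries}
Let $\OPT$ be the optimal value. The weight $w(H)$ of a forest or walk $H$ is the
sum of its edge weights, counted with repetition. To \emph{walk around} a tree $T$
is to follow a depth-first traversal back to its starting vertex, which costs
$2w(T)$. To \emph{cut} a list into pieces of size $p$ is to split it into
consecutive pieces of exactly $p$ elements, except that the last may be smaller.

The \emph{length} of a request $r=(s,t)$ is $w(r)=w(s,t)$. For a nonempty multiset
$Q$ of requests, put
\[
\flow(Q)=\frac1\lambda\sum_{r\in Q}w(r)
\qquad\text{and}\qquad
\delta(Q)=\min_{r\in Q}w(r).
\]
A minimum is at most an average, so
\begin{equation}\label{eq:avg}
p\cdot\delta(Q)\le\flow(Q)\qquad\text{whenever } |Q|=p\lambda .
\end{equation}
We will apply this once with $p=1$ and once with $p=n$.

A forest \emph{connects} $Q$ if, for each $(s,t)\in Q$, one of its trees contains
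both $s$ and $t$. A tree may be a single vertex. We use the following result of
\citet{GW95}: given an $n$-vertex graph with nonnegative edge weights and a set of
vertex pairs, one can deterministically find, in $\O(n^2\log n)$ time, a forest
that connects the pairs and has at most twice the minimum possible weight.

The next lemma collects the standard flow and Steiner lower bounds
\citep[see][]{CR98,GHNR10}.

\begin{lemma}\label{lem:lb}
We have $\flow(\R)\le\OPT$. Moreover, in $\O(n^2\log n+m)$ time we can compute
\begin{itemize}
\item[(a)] a forest $F$ that connects $\R$, with $w(F)\le2\,\OPT$;
\item[(b)] a forest $M$ that contains every source and has exactly one depot in
each tree, with $w(M)\le\OPT$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix an optimal solution. The item of a request $r$ travels at least $w(r)$, and a
vehicle carries at most $\lambda$ items, so $\sum_{r\in\R}w(r)\le\lambda\cdot\OPT$.
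The edges of the routes join every source to its destination, so the algorithm of
\citet{GW95} gives (a). For (b), take the subgraph induced by the sources and the
depots, contract the depots to one vertex, compute a minimum spanning tree, and
undo the contraction. Shortcutting each optimal route to its depot and the sources
it visits gives a connected spanning subgraph of the contracted graph, so
$w(M)\le\OPT$.
\end{proof}

\section{A Simple Algorithm for the mDaRP}
A \emph{trip} is a closed walk on which an empty vehicle starts at some source,
picks up the items of at most $\lambda$ requests, delivers all of them, and comes
back. Algorithm~\ref{alg:main} serves all requests by trips, ignoring the depots,
and then hands the trips to the vehicles. We treat a single tree in
Sect.~\ref{sec:tree}, the groups in Sect.~\ref{sec:groups}, and the final routes
in Sect.~\ref{sec:routes}.

\begin{algorithm}[ht]
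\caption{An approximation algorithm for the mDaRP}\label{alg:main}
\small
\begin{algorithmic}[1]
\Require An instance of the mDaRP.
\Ensure Routes that serve all requests.
\State Set $k=\lceil\sqrt{\min\{n,m/\lambda\}}\,\rceil$, and compute the forests
$F$ and $M$ of Lemma~\ref{lem:lb}.
\State Sort $\R$ from longest to shortest, and cut it into \emph{groups}
$\R_1,\dots,\R_g$ of size $n\lambda$.
\State Set $F_1=F$. For $j\ge2$, let $F_j$ be any spanning forest of the
multigraph on $V$ whose edges are the requests of $\R_j$.
\State\label{line:trips}For each $j$ and each tree $T$ of $F_j$, serve the requests
of $\R_j$ that lie in $T$ by the trips of Lemma~\ref{lem:tree}.
\State\label{line:routes}For each tree of $M$, let one vehicle from its depot walk
around it. On first reaching a vertex, the vehicle makes all trips that start
there.
\end{algorithmic}
\end{algorithm}

\subsection{Serving the Requests in One Tree}\label{sec:tree}

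\begin{lemma}\label{lem:tree}
Let $k\in\mathbb N^+$, let $T$ be a tree in $G$, and let $Q$ be a nonempty multiset
of at most $k^2\lambda$ requests with all endpoints in $T$. Then $Q$ can be served
by trips of total weight at most $(8k+2)\,w(T)+2\,\flow(Q)$.
\end{lemma}
\begin{proof}
Walk around $T$, and let $x(v)\in[0,2w(T)]$ be the distance covered when $v$ is
first reached. The triangle inequality gives $w(u,v)\le|x(u)-x(v)|$. For a
nonempty $B\subseteq Q$, let $\sigma(B)$ be the length of the smallest interval
containing $x(s)$ for all sources $s$ of $B$. Define $\tau(B)$ in the same way from
the destinations.

If $|B|\le\lambda$, one trip serves $B$ at a cost of at most
\begin{equation}\label{eq:trip}
2\bigl(\sigma(B)+\tau(B)+\delta(B)\bigr).
\end{equation}
Indeed, let $(s,t)$ be a shortest request of $B$. Starting at $s$, collect the
items by sweeping to one end of the source interval, then to the other, and back
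to $s$. Move to $t$, deliver the items by sweeping the destination interval in the
same way, and return from $t$ to $s$.

Sort $Q$ by $x(s)$ and cut it into \emph{strips} of size $k\lambda$. Sort each strip
by $x(t)$ and cut it into \emph{batches} of size $\lambda$. There are at most $k$
strips, each with at most $k$ batches. Serve every batch by one trip, and sum each
term of \eqref{eq:trip} over all batches.
\begin{itemize}
\item The source intervals of the strips have disjoint interiors, so their lengths
add up to at most $2w(T)$. Each of the at most $k$ batches $B$ in a strip $S$ has
$\sigma(B)\le\sigma(S)$. Hence $\sum_B\sigma(B)\le2k\,w(T)$.
\item Within one strip, the destination intervals of the batches have disjoint
interiors, so their lengths add up to at most $2w(T)$. Hence
$\sum_B\tau(B)\le2k\,w(T)$.
\item Only the last batch of the last strip can have fewer than $\lambda$ requests,
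and it has $\delta(B)\le w(T)$. Every other batch has $\delta(B)\le\flow(B)$ by
\eqref{eq:avg}. Hence $\sum_B\delta(B)\le w(T)+\flow(Q)$.
\end{itemize}
Adding the three bounds and doubling proves the lemma.
\end{proof}

\subsection{Grouping the Requests by Length}\label{sec:groups}
Using the forest $F$ for every group would multiply its weight by the number of
groups. Instead, each later group is connected by its own requests.

\begin{lemma}\label{lem:groups}
Each forest $F_j$ connects $\R_j$, and $\sum_{j=1}^g w(F_j)\le3\,\OPT$.
\end{lemma}
\begin{proof}
The first claim holds by construction. Let $j\ge2$. The forest $F_j$ has fewer than
$n$ edges. Each is a request of $\R_j$, and so is no longer than any request of
$\R_{j-1}$. Since $|\R_{j-1}|=n\lambda$, inequality \eqref{eq:avg} gives
\[
w(F_j)\le n\cdot\delta(\R_{j-1})\le\flow(\R_{j-1}).
\]
By Lemma~\ref{lem:lb}, $\sum_j w(F_j)\le w(F)+\flow(\R)\le3\,\OPT$.
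\end{proof}

\subsection{The Routes of the Vehicles}\label{sec:routes}
The three lemmas now give the result.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} is a deterministic approximation algorithm for the mDaRP
with ratio
\[
24\left\lceil\sqrt{\min\{n,m/\lambda\}}\,\right\rceil+10=\O(\sqrt n)
\]
and running time $\O(n^2\log n+m\log m)$.
\end{theorem}
\begin{proof}
Every group has at most $\min\{n\lambda,m\}\le k^2\lambda$ requests, so
Lemma~\ref{lem:tree} applies in line~\ref{line:trips}. Each request of $\R_j$ lies
in exactly one tree of $F_j$, and thus belongs to exactly one trip. Each trip
starts at a source, which lies in exactly one tree of $M$, so
line~\ref{line:routes} makes it exactly once. Vehicles are empty between trips.
The routes are therefore feasible, and by Lemmas~\ref{lem:lb}--\ref{lem:groups}
their total weight is at most
\[
2w(M)+(8k+2)\sum_{j=1}^g w(F_j)+2\,\flow(\R)
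\le\bigl(2+3(8k+2)+2\bigr)\OPT=(24k+10)\,\OPT .
\]
Computing $F$ and $M$ takes $\O(n^2\log n+m)$ time. There are at most $1+m/n$
groups, so building and traversing the forests $F_j$ takes $\O(n+m)$ time in all.
The remaining work is sorting, which takes $\O(m\log m)$ time.
\end{proof}

Our routes end at their depots, so the theorem also covers the variant in which
vehicles must return.

The algorithm can also be made polynomial when the multiplicities of the requests
are written in binary. After computing $F$ and $M$, serve $\lambda\lfloor N/\lambda\rfloor$
of the $N$ copies of each pair $(s,t)$ by recording $\lfloor N/\lambda\rfloor$
repetitions of the trip $s\,t\,s$. This costs twice the flow of those copies, which
the proof above already allows them. Fewer than $n^2\lambda$ requests remain. They
form at most $n$ groups and $\O(n^2)$ batches, and they can be sorted and cut as
pairs with counts.

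Finally, the lower bounds of Lemma~\ref{lem:lb} cannot certify a ratio of
$o(\sqrt n)$; gap examples for these bounds go back to \citet{CR98}. Take one
vehicle, unit distances, $\lambda=n$, and one request for each ordered pair of
distinct locations. The flow bound and the weight of a spanning tree both equal
$n-1$. On a feasible route with $L$ moves, at most $L\sqrt n$ items ride for at most
$\sqrt n$ moves, since a request is determined by the first and last moves of its
ride. At most $\lambda L/\sqrt n=L\sqrt n$ items ride for longer. Thus
$L\ge(n-1)\sqrt n/2$.

\section{Conclusion}
Sorting the requests by length reduces the mDaRP to groups of at most $n\lambda$
requests, whose connecting forests weigh at most $3\,\OPT$ in total. This gives an
elementary $\O(\sqrt n)$-approximation, and with it the $\O(\sqrt{n\log n})$ theorem
of \citet{ZX26a}. A ratio of $o(\sqrt n)$ requires a stronger lower bound on $\OPT$.
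It would be interesting to know whether such a ratio has an equally elementary
proof.

\end{document}
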